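\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}_{n,d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ctop}{c_{\rm top}}
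\newcommand{\vir}{{\rm vir}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The Chow ring of the stack of smooth hypersurfaces]{The Chow ring of the stack of smooth hypersurfaces for a positive proportion of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit generators and relations for the integral Chow ring of the stack of smooth hypersurfaces of degree $d$ in $\P^{n-1}$, for every $n$ and a set of degrees $d$ of positive density. For arbitrary $d$ the presentation holds in codimension less than $d/2$, and in every codimension after inverting a number of primes bounded in terms of $n$.
\end{abstract}

\maketitle

\section{Introduction}

The work of Totaro \cite{Tot} and Edidin--Graham \cite{EG} attaches an integral Chow ring to every smooth quotient stack. For moduli stacks this ring is seldom known, and many of the existing computations, beginning with Vistoli's for $\mathcal M_2$ \cite{Vis}, come down to the stack $\X$ of smooth hypersurfaces of degree $d$ in $\P^{n-1}$. The ring $A^*(\X)$ has been determined for binary forms \cite{EF2} (see \cite{FViv,DL} for the related cyclic covers of the line), for quadrics \cite{Pan,EF1}, for plane cubics \cite{FVis} and for plane quartics \cite{DFV}. For general $n$ and $d$, Fulghesu and Vistoli \cite{FVis} found $n$ relations, which suffice with rational coefficients but not with integral ones. We know of no integral presentation in the literature with $n\geq 4$ and $d\geq 3$.

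Here we treat all $n$ at once, in characteristic zero. The stack is a quotient
$$\X=[(W\setminus\Delta)/(GL_n\times\G)],$$
where $W$ is the space of forms of degree $d$ and $\Delta$ is the discriminant. Hence
$$A^*(\X)=\Z[c_1,\dots,c_n,h]/I,$$
where $I$ is the ideal of classes supported on $\Delta$. The relations $\alpha_1,\dots,\alpha_n$ of \cite{FVis} come from forms with a marked singular point. We determine $I$ one prime $p$ at a time, and there are two cases.
\begin{enumerate}
\item When $p$ does not divide $d-1$, the $\alpha_i$ generate $I$ locally at $p$ (Proposition \ref{coprime}).
\item When $p$ divides $d-1$, they never do if $n\geq3$. We define further polynomials $\delta_p(b)$, indexed by sequences $b=(b_0,\dots,b_j)$, through an explicit recursion (Definition \ref{delta}). They come from forms with $p^j$ singular points. We show that they are relations, and that they generate $I$ at $p$ in degrees less than $d/2$ (Propositions \ref{relations} and \ref{low}). We then show that $I$ is generated at $p$ in degrees bounded by a power of $p^{v_p(d-1)}$, with an exponent depending only on $n$, provided that $d$ exceeds such a power (Proposition \ref{bounded}).
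\end{enumerate}
As a result, there is an integer $C=C(n)$ with the following property (Theorem \ref{main}). If every prime power dividing $d-1$ is at most $d^{1/C}$, then
$$
A^*(\X)=\frac{\Z[c_1,\dots,c_n,h]}{\left\langle \alpha_1,\dots,\alpha_n,\ \delta^*_p(b)\ :\ p\mid d-1,\ \deg\delta_p(b)<d/2\right\rangle},
$$
where $\delta_p^*(b)$ is $\delta_p(b)$ with denominators cleared. These degrees $d$ have positive density. For any other $d$, the formula holds in degrees less than $d/2$, and in all degrees after inverting fewer than $C$ primes.

\begin{remark}
We do not determine the whole ring for the remaining degrees, and the constant $C$ is very large. Some hypothesis on $d-1$ is necessary: for $n=5$ and $d-1\geq5$ prime, the classes $\delta_p(b)$ do not generate (Proposition \ref{sharp}).
\end{remark}

Several of our tools have precedents. Localizing at a prime, so that the strata of the discriminant can be replaced by covers of degree prime to it, is done for binary forms in \cite[Section 5.2]{FViv}. The recursion is a version for characteristic numbers of Vishik's symmetric operations \cite{Vish}, although we do not use his results. The range $d/2$ comes from jet ampleness, as in Aumonier's h-principle for cohomology \cite{Aum}. The passage from low degrees to all degrees is in the spirit of the detection theorems of Henn--Lannes--Schwartz \cite{HLS} and Totaro \cite{Tot2}.

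In Section \ref{explicit} we compute the first new relation, prove the two negative statements above, and pass to the quotient by $PGL_n$.

\section{Notations}

We work over an algebraically closed field $k$ of characteristic zero. We fix $n\geq2$ and $d\geq3$, and we put $e=d-1$. Varieties are integral. A subscript $(p)$ means tensor product with $\Z_{(p)}$.

Let $G=GL_n\times\G$, and let $V$ and $L$ be the standard representations of the two factors. Let $W=\Sym^d(V^*)\otimes L$, and let $\Delta\subset W$ be the locus of singular forms. As in \cite{FVis},
$$\X=[\P(W\setminus\Delta)/GL_n]=[(W\setminus\Delta)/G].$$
We write $c_i=c_i(V)$ and $h=c_1(L)$, and we denote by $l_1,\dots,l_n$ the Chern roots of $V^*$. Then $A^*_G=\Z[c_1,\dots,c_n,h]$ and $A^*(\X)=A^*_G/I$, where $I$ is the image of $A_*^G(\Delta)$.

The gradient is a section of $E=V^*\otimes L\otimes\O(e)$ on $\P(V)\times W$. Its zero scheme $\widetilde\Delta$ parametrizes forms with a singular point. Put $x=c_1(\O(1))$ and define $\alpha_i\in A^i_G$ by
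\begin{equation}\label{alpha}
\prod_{i=1}^n(h+ex+l_i)-e^n\prod_{i=1}^n(x-l_i)=\sum_{i=1}^n\alpha_ix^{n-i}.
\end{equation}
The image of $A_*^G(\widetilde\Delta)$ in $A_G^*$ is $J=\langle\alpha_1,\dots,\alpha_n\rangle$ \cite[Thm. 4.5]{FVis}, so $J\subset I$.

We now define the other relations. Fix a prime $p$. Let $R$ be a $\Z[1/p!]$-algebra and let $f,g_0,g_1,\ldots\in R[[z]]$, with $f(0)$ invertible. Put
\begin{equation}\label{base}
\Theta_0(f;g_0)=\frac1{f(0)}\sum_{i=1}^n\frac{g_0(l_i)}{\prod_{m\neq i}(l_i-l_m)}\prod_{m=1}^n\frac{(h+el_i+l_m)\,f(l_i-l_m)}{f(h+el_i+l_m)}.
\end{equation}
This is the localization formula for a push-forward from $\widetilde\Delta$, so it belongs to $J\cdot R[[c_1,\dots,c_n,h]]$. For a new variable $u$, consider in $R((u))[[z]]$ the series
$$\widehat g(z)=\prod_{a=0}^{p-1}g(z+au),\qquad \kappa(z)=\prod_{a=1}^{p-1}(z+au),$$
and let $\CT_u$ denote the coefficient of $u^0$. For $j\geq1$ put
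\begin{multline}\label{recursion}
\Theta_j(f;g_0,\dots,g_j)=\frac{g_j(0)}p\,\Theta_{j-1}(f;g_0,\dots,g_{j-1})^p\\
-\frac1p\CT_u\left[\frac{g_j(u)f(-pu)}{f(0)}\,\Theta_{j-1}\big(\widehat f/\kappa;\widehat g_0,\dots,\widehat g_{j-1}\big)\right].
\end{multline}

\begin{definition}\label{delta}
For a sequence $b=(b_0,\dots,b_j)$ of non-negative integers, we set
$$\delta_p(b)=\Theta_j(1;z^{b_0},\dots,z^{b_j}),\qquad |b|=p^j+\sum_{i=0}^jb_ip^{j-i}.$$
\end{definition}

We will see that $\delta_p(b)$ is a homogeneous polynomial of degree $|b|$ with coefficients in $\Z_{(p)}$. By construction it lies in $J[1/p!]$. We denote by $\delta_p^*(b)$ its product with the least power of $(p-1)!$ which brings it into $J[1/p]$. The $\delta_p(b)$ with $j=0$ generate $J$.

\section{First reductions}

\subsection{Passing to the torus}
Let $T\subset G$ be the diagonal torus and let $I_T\subset A_T^*$ be the image of $A_*^T(\Delta)$. The ring $A_T^*$ is free over $A_G^*$, and $I_T=IA_T^*$ by the flag bundle theorem. Hence we can test inclusions of ideals in $A_T^*$.

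We use the following facts from \cite[Thm. 2.1, Cor. 2.3]{Bri}, valid for any torus $T$ and any $T$-scheme $X$. The $A_T^*$-module $A^T_*(X)$ is generated by the classes of invariant subvarieties. If $\phi$ is a rational function of weight $\chi$ on such a subvariety $Z$, then $[{\rm div}\,\phi]=\chi[Z]$. Finally, $A_*(X)$ is the quotient of $A_*^T(X)$ by $A_T^{>0}A_*^T(X)$.

\subsection{Singular points}

\begin{lemma}\label{jets}
Let $y_1,\dots,y_m\in\P(V)$ be distinct, with $d\geq2m-1$. Then the gradient $W\to\bigoplus_iE_{y_i}$ is surjective. In particular, the forms with $m$ distinct singular points have codimension at least $m$.
\end{lemma}

\begin{proof}
By Euler's formula, the gradient at a point is equivalent to the first jet. For $i<m$ choose a linear form vanishing at $y_i$ but not at $y_m$. The multiples of the product of their squares are singular at $y_1,\dots,y_{m-1}$ and have an arbitrary first jet at $y_m$. This proves surjectivity. The codimension is at least $mn-m(n-1)$.
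\end{proof}

\begin{definition}
Fix a prime $p$. A form over a field $K\supset k$ has \emph{type $\leq j$} if its singular locus has a closed point of degree not divisible by $p^{j+1}$. A variety carrying a family of forms has type $\leq j$ if the form at its generic point does.
\end{definition}

\begin{lemma}\label{sylow}
A form of type $\leq j$ acquires, over an extension of degree prime to $p$, a singular point of degree $p^i$ with $i\leq j$, whose splitting field has a $p$-group as Galois group.
\end{lemma}

\begin{proof}
Take a point as in the definition, and a Sylow $p$-subgroup of the Galois group of its splitting field. One of the orbits of this subgroup on the conjugates has at most $p^j$ elements. Pass to the fixed field.
\end{proof}

\section{$p$ prime to $d-1$}

In this section we prove the following

\begin{proposition}\label{coprime}
If $p$ does not divide $d-1$, then $I_{(p)}=J_{(p)}$.
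\end{proposition}

We compare with Hermitian forms in positive characteristic, using Lang's theorem as Brokemper does for finite Chevalley groups \cite{Bro}. For an integer $q$, let $J(q)\subset A_G^*$ be generated by the coefficients of
$$\prod_i(x+h-ql_i)-\prod_i(x-l_i).$$
From now on $q=1-d$. Substituting $(x+h)/q$ for $x$ in \eqref{alpha} gives $J_{(p)}=J(q)_{(p)}$.

\begin{lemma}\label{lang}
Let $\ell$ be a prime and let $F'=\sum a_{ij}X_i^\ell X_j$ be a form over $\overline\F_\ell$ with $(a_{ij})$ invertible. Its stabilizer $\Aut(F')\subset GL_n$ has order $\ell^{\binom n2}\prod_{i=1}^n|(-\ell)^i-1|$. Its stabilizer $G'\subset G$ is isomorphic to $\G\cdot\Aut(F')\subset GL_n$, and $A^*_{G'}=A_G^*/J(-\ell)$.
\end{lemma}

\begin{proof}
The forms of this shape make up a representation of $G$. By Lang's theorem, the invertible matrices form one $GL_n$-orbit, with the finite unitary group $U_n(\F_\ell)$ as stabilizer. So $A_{G'}^*$ is the equivariant Chow ring of this orbit. A singular matrix over any field has a kernel vector. Hence the Chow groups of the complement of the orbit are a quotient of those of
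$$\Big\{([y],a)\ :\ \textstyle\sum_ja_{ij}y_j=0\text{ for all }i\Big\}.$$
This is a vector bundle over $\P(V)$, of class $\prod_i(x+h+\ell l_i)$. Reducing modulo $\prod_i(x-l_i)$ and pushing forward gives $J(-\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coprime}]
Let $m$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$. Write $n=am+a'$ with $0\leq a'<m$. Let $w$ be a permutation with $a$ cycles of length $m$ and $a'$ further fixed points, and put $F=\sum_iX_i^eX_{w(i)}$.

This form is smooth in characteristic zero. Indeed, at a singular point the monomials $M_i=X_i^eX_{w(i)}$ satisfy $M_i=-eM_{w(i)}$, so they vanish. If $X_i\neq0$, then $X_{w(i)}=0$ and $\partial F/\partial X_{w(i)}=X_i^e\neq0$.

Fix a large $t$ and choose a large prime $\ell\equiv e\pmod{p^t}$. The form $F$ stays smooth modulo $\ell$. The ideal $I_T$ is generated by the classes of finitely many invariant subvarieties of $\Delta$. These spread out to flat families, in which the class is constant. So we may assume that $I$ is contained in the corresponding ideal over $\overline\F_\ell$, and we work over this field. Put $F'=\sum_iX_i^\ell X_{w(i)}$, $\nu=v_p(q^m-1)$ and $s=v_p(d)$.

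The forms $F$ and $F'$ are fixed by the same diagonal matrices of $p$-power order. These are given by $(\zeta,\zeta^q,\dots,\zeta^{q^{m-1}})$ with $\zeta\in\mu_{p^\nu}$ on each of the $a$ cycles, and by $\mu_{p^s}$ on the other coordinates. Let $H$ be generated by them and by a Sylow $p$-subgroup of the centralizer of $w$. Then $H$ fixes both forms, and
$$v_p|H|=a\nu+a's+a\,v_p(m)+v_p(a!).$$
If $m\mid i$, the valuation of $(-\ell)^i-1$ is $\nu+v_p(i/m)$. Otherwise it is $0$ for odd $p$, and $1=s$ for $p=2$. By Lemma \ref{lang}, $H$ is therefore a Sylow $p$-subgroup of $\Aut(F')$. So $\Gamma=\G\cdot H$ has index prime to $p$ in $G'$, and by transfer
\begin{equation}\label{inj}
(A_G^*/J(-\ell))_{(p)}\longrightarrow(A_\Gamma^*)_{(p)}\quad\text{is injective.}
\end{equation}

The group $\Gamma$ also embeds in the stabilizer of $F$ in $G$, and the resulting map $A_G^*\to A_\Gamma^*$ kills $I$. The two maps agree on the $c_i$. Let $\eta$ be the character of $\Gamma/H$ which is $z\mapsto z^{p^s}$ on scalars. Then \eqref{inj} sends $h$ to $(\ell+1)p^{-s}c_1(\eta)$, while the second map sends $h$ to $dp^{-s}c_1(\eta)$. Hence $P(c,h)\in I$ implies $P(c,\frac d{\ell+1}h)\in J(-\ell)_{(p)}$, and so $P\in J_{(p)}+\langle p^{t-s}\rangle$. Since $t$ is arbitrary, $P\in J_{(p)}$.
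\end{proof}

\section{$p$ dividing $d-1$}

We fix a prime $p$ with $v=v_p(e)>0$. We denote by $C_p$ the cyclic group of order $p$, identified with $\mu_p$.

\subsection{Constructing the relations}
The goal of this subsection is

\begin{proposition}\label{relations}
Each $\delta_p(b)$ is a homogeneous element of $I_{(p)}$ of degree $|b|$.
\end{proposition}

We replace $BT$ by a product $B$ of $n+1$ projective spaces of large dimension, so that $A^*(B)=A^*_T$ in any prescribed range of degrees. Let $\W\to B$ be the vector bundle defined by $W$; we identify $A^*(\W)$ with $A^*(B)$. We keep the notation $\P(V)$, $\Delta$, $\widetilde\Delta$ for the associated spaces over $B$.

A \emph{datum of level $j$} consists of:
\begin{itemize}
\item a smooth quasi-projective morphism $M\to\W$;
\item a section of a vector bundle $\E$ on $M$ whose zero scheme $Y$ is proper over $\W$, where $\tau=T_{M/\W}-\E$ has rank $-p^j$;
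\item vector bundles $\L_0,\dots,\L_j$ on $M$, with $\L_i$ of rank $p^{j-i}$.
\end{itemize}
Let $[Y]^\vir$ be the localized top Chern class \cite[14.1]{Ful}, and let $\int_Y\gamma\in A^*(B)$ be the push-forward of $\gamma\cap[Y]^\vir$. Writing $f(\,\cdot\,)$ for the multiplicative class attached to a series $f$, we put
$$\Theta(Y)=\int_Yf(\tau)\prod_ig_i(\L_i).$$
The datum $Y_0=\widetilde\Delta$, with $\E=E$ and $\L_0=\O(1)$, has level $0$, and $\Theta(Y_0)$ is \eqref{base}.

To raise the level we use cyclic covers. Let $\R(M)$ be the stack whose objects over a $\W$-scheme $S$ are a line bundle $\U$, a map $s:\U^p\to\O_S$, and a $\W$-morphism
$$\varphi:{\rm Spec}(\O_S\oplus\U\oplus\dots\oplus\U^{p-1})\longrightarrow M,$$
the algebra structure being given by $s$. It is the quotient by $\G$ of a Weil restriction, so it is smooth over $\W$ \cite[7.6]{BLR}. For a bundle $\mathcal V$ on $M$, let $\mathcal V^{[p]}$ be the direct image of $\varphi^*\mathcal V$. Then $\R(Y)$ is the zero locus of a section of $\E^{[p]}$, and $\tau$ is replaced by $\tau^{[p]}+\U^{-p}-\O$.

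We consider two open substacks. On $\R^+(M)$ the map $s$ is invertible; thus $\R^+(M)=[M^p/C_p]$, the product being fibered over $\W$. On $\R^-(M)$ the map $\varphi$ is non-constant, as a map of schemes, on every geometric fiber.

To describe them, embed $M$ in $\P^m\times\W$. Any $p$ points of $\P^m$ lie in an affine chart $\mathbb A^m$. Over such a chart we write $\varphi=\sum_{a<p}\varphi_ay^a$ with $y^p=s$. Then $\R(\mathbb A^m)$ is the quotient of the affine space with coordinates $s,\varphi_0,\dots,\varphi_{p-1}$ by $\G$, acting with weight $-p$ on $s$ and weight $a$ on $\varphi_a$. The invariants are the functions on $(\mathbb A^m)^p/C_p$. The substacks $\R^+$ and $\R^-$ are given by $s\neq0$ and by $(\varphi_1,\dots,\varphi_{p-1})\neq0$, so they are the two GIT quotients.

It follows that $\R^\pm(M)$ are Deligne--Mumford stacks with quasi-projective coarse spaces, and that $\R^\pm(Y)$ are proper over $\W$. Moreover the stabilizers of $\R^-(M)$ have order less than $p$ and act faithfully on $\U$. With the bundles $\L_i^{[p]}$ and $\L_{j+1}=\U$, the stack $\R^-(Y)$ is a datum of level $j+1$, except that it is not a scheme.

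\begin{lemma}\label{wall}
The class $\Theta(\R^-(Y))$ is obtained from $\Theta(Y)$ by the rule \eqref{recursion}.
\end{lemma}

\begin{proof}
We use a master space \cite{Tha}. Consider the $\P^1$-bundle over $\R(M)$ with coordinates $[w_0:w_1]$, where $w_1/w_0$ is a section of $\U$. Remove the points of $\{w_0=0\}$ not lying over $\R^+$, and those of $\{w_1=0\}$ not lying over $\R^-$. In the coordinates above, the result is a GIT quotient by $\G^2$ without strictly semistable points. Hence it is Deligne--Mumford, and its part over $\R(Y)$ is proper over $\W$.

Let an auxiliary $\G$, with equivariant parameter $t$, scale $w_1$, and put $u=c_1(\U)$. There are three fixed loci. Two are $\R^-$ and $\R^+$, with normal classes $t+u$ and $-t-u$. The third is the copy of $M$ where $s=0$ and $\varphi$ is constant. On it $u=-t$ and $\mathcal V^{[p]}=\bigoplus_{a<p}\mathcal V\otimes\U^a$, and the virtual normal bundle is $\U^{-p}+\sum_{a=1}^{p-1}\tau\otimes\U^a$. Apply virtual localization \cite{GP} to a class $\gamma$ pulled back from $\R(M)$. The total push-forward is polynomial in $t$, so the coefficient of $t^{-1}$ gives
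$$\int_{\R^-(Y)}\gamma=\int_{\R^+(Y)}\gamma-\frac1p\CT_u\int_Y\frac{\gamma}{\kappa(\tau)}.$$

Take for $\gamma$ the integrand of $\Theta(\R^-(Y))$. On the degree $p$ cover $M^p$ of $\R^+(M)$, the bundle $\U$ is trivial and $\mathcal V^{[p]}$ is the exterior sum of $p$ copies of $\mathcal V$. So the first term is $\frac1pg_{j+1}(0)\Theta(Y)^p$. On the third fixed locus,
$$\gamma=\frac{g_{j+1}(u)f(-pu)}{f(0)}\,\widehat f(\tau)\prod_{i\leq j}\widehat g_i(\L_i),$$
which gives the second term.
\end{proof}

We remove the stabilizers by a covering in the style of Bloch and Gieseker \cite{BG}. Put $r=(p-1)!$. The bundle $\U^r$ descends to the coarse space of $\R^-(M)$. Twisting $\U$ by an ample bundle of that space, we get a line bundle $\HH$ on which the stabilizers act faithfully and such that $\HH^r$ is generated by sections $\phi_1,\dots,\phi_N$. Here $N$ can be any large integer.

Let $M'$ be the complement of the zero section in the total space of $\HH^{\oplus N}$. It is a quasi-projective scheme, smooth over $\W$. Add to the equations of $\R^-(Y)$ the equations $z_i^r=\phi_i$, where the $z_i$ are the tautological sections of $\HH$. We obtain a datum $Y'$ of level $j+1$. The map $Y'\to\R^-(Y)$ is finite and flat of degree $r^N$, the virtual class pulls back to the virtual class, and $\tau$ changes by $N(\HH-\HH^r)$. We denote by $Y_j$ any datum obtained from $Y_0$ by $j$ steps $Y\mapsto Y'$.

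\begin{lemma}\label{limit}
The image of $\Theta_j$ on $B$ is a $p$-adic limit of classes $\Theta(Y_j)$.
\end{lemma}

\begin{proof}
Give $f$ and the $g_i$ indeterminate coefficients. The ranks are fixed, and only Chern monomials of degree at most $\dim B$ contribute. So the classes $\Theta(Y)$ of a given level lie in a fixed finite-dimensional $\Q$-vector space, to which we give the $p$-adic topology. The rule \eqref{recursion} is a polynomial map on this space, hence continuous. By induction and Lemma \ref{wall}, it suffices to approximate $\Theta(\R^-(Y))$ by classes $\Theta(Y')$.

With $\gamma$ as above and $\mu=c_1(\HH)$, we have
$$\Theta(Y')=r^N\int_{\R^-(Y)}\gamma\cdot\left(\frac{f(\mu)}{f(r\mu)}\right)^N.$$
The integral is a polynomial in $N$. Take $N=(p-1)p^t$ and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relations}]
Composing the cyclic covers, we get a finite flat map $\xi_j\to Y_j$ of degree $p^j$ and a $\W$-morphism $\xi_j\to\widetilde\Delta$. So $Y_j$ maps into $\Delta$. Therefore $\int_{Y_j}\prod_i\ctop(\L_i)^{b_i}$ is an element of degree $|b|$ of the image of $I_T$. By Lemma \ref{limit} these elements converge to $\delta_p(b)$. A $\Z_{(p)}$-submodule of a finite-dimensional $\Q$-vector space is $p$-adically closed if it is finitely generated. Since $B$ is arbitrarily large, we conclude.
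\end{proof}

\subsection{The relations of low degree}
Let $J^+\subset I_{(p)}$ be the ideal generated by all the $\delta_p(b)$.

\begin{proposition}\label{low}
The ideals $J^+$ and $I_{(p)}$ agree in degrees less than $d/2$.
\end{proposition}

Let $P_j=C_p\wr\dots\wr C_p$ be the Sylow $p$-subgroup of the symmetric group on $p^j$ letters. For $1\leq i\leq j$, it permutes $p^{j-i}$ blocks of $p^i$ letters. The stabilizer of a block acts on its $p$ sub-blocks through $C_p=\mu_p$. Let $\rho_i$ be the representation of $P_j$ induced from this character. Let $\rho_0$ be the exterior sum of the bundles $\O(1)$ on $\P(V)^{p^j}$. The next lemma is a variant of the computations for wreath products in \cite{Tot}.

\begin{lemma}\label{wreath}
The $A_T^*$-module $A^*_{P_j\times T}(\P(V)^{p^j})$ is generated by the monomials $\prod_i\ctop(\rho_i)^{b_i}$ and by transfers from intransitive subgroups of $P_j$.
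\end{lemma}

\begin{proof}
By the graded Nakayama lemma we can forget $T$. Note that the transfers form an ideal. Stratify $\P(V)^{p^j}$ by the orbits of products of Schubert cells. A product of unequal cells has an intransitive stabilizer, so its orbit contributes only transfers. The stratum $(\mathbb A^m)^{p^j}$ is a representation of $P_j$, so it contributes $A^*_{P_j}\cdot\ctop(\rho_0)^{n-1-m}$.

It remains to treat $A^*_{P_j}=A^*_{P_j}(\rho_1)$, for $j\geq1$. Stratify $\rho_1$ according to which of its $p^{j-1}$ coordinates vanish. The origin contributes $\ctop(\rho_1)A^*_{P_j}$. The strata where some but not all coordinates vanish contribute transfers. On the open stratum, raising the coordinates to the $p$-th power identifies the quotient stack with the quotient by $P_{j-1}$ of an open subset of its permutation representation. The Chow ring of this stack is a quotient of $A^*_{P_{j-1}}$. Pull-back along $P_j\to P_{j-1}$ sends $\rho_{i-1}$ to $\rho_i$ for $i\geq2$, and it preserves transfers from intransitive subgroups. We conclude by induction on $j$ and on the degree.
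\end{proof}

Let $K_j\subset A^*(B)_{(p)}$ be spanned by the push-forwards of the classes $[Z]$, where $Z\to\W$ is a proper map from a variety of type $\leq j$. Put $K_{-1}=0$. We also write $J^+$ for the ideal that it generates in $A^*(B)_{(p)}$.

\begin{lemma}\label{step}
If $d\geq2p^j-1$, then $K_j\subset J^++K_{j-1}$.
\end{lemma}

\begin{proof}
Let $\widetilde\C_j$ parametrize the forms in $\W$ with $p^j$ distinct ordered singular points, and put $\C_j=\widetilde\C_j/P_j$. By Lemma \ref{jets}, $\C_j$ has dimension $\dim\W-p^j$ and is a vector bundle over an open substack of $[\P(V)^{p^j}/P_j]$. So Lemma \ref{wreath} provides generators for $A^*(\C_j)$.

Let $Y_j^\circ\subset Y_j$ be the open set over which the geometric fibers of $\xi_j$ consist of $p^j$ points with distinct images in $\P(V)$. We need two facts.

(a) \emph{There is a finite flat map $Y_j^\circ\to\C_j$ of degree prime to $p$, and $\L_i$ is the pull-back of $\rho_i$.} Indeed, $Y_j^\circ$ is finite and flat of degree $r^N$ over the preimage of $\C_j$ under
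$$[(Y_{j-1}^\circ)^p/C_p]\longrightarrow[\C_{j-1}^p/C_p],$$
so this follows by induction. In particular $Y_j^\circ$ has the expected dimension, and $[Y_j]^\vir$ restricts to the flat pull-back of $[\C_j]$.

(b) \emph{Every subvariety of $Y_j\setminus Y_j^\circ$ has type $\leq j-1$.} Over its generic point, $\xi_j$ is built from $j$ successive extensions of the form $K[y]/(y^p-s)$. Each of these is a field or has a $K$-point. So either the fiber has a point of degree $p^i$ with $i<j$, or it is a single point of degree $p^j$. In the second case its image in $\P(V)$ has smaller degree, since we are outside $Y_j^\circ$.

Now let $Z\to\W$ be proper of type $\leq j$, with push-forward $\zeta$. We may replace $Z$ by its normalization in an extension of degree prime to $p$. By Lemma \ref{sylow}, either $\zeta\in K_{j-1}$, or the generic point of $Z$ lifts to $\C_j$, because every $p$-group of permutations of $p^j$ letters is conjugate into $P_j$. In the second case the lift defines a cycle on $\C_j$. Write its class as
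$$\sum_b\beta_b\prod_i\ctop(\rho_i)^{b_i}+(\text{transfers}),\qquad\beta_b\in A^*(B).$$
Pull this cycle back to $Y_j^\circ$ and take its closure in $Y_j$. By (a), the closure pushes forward to $\zeta$ times an integer prime to $p$. By excision, its class is the sum of
$$\sum_b\beta_b\prod_i\ctop(\L_i)^{b_i}\cap[Y_j]^\vir,$$
of extensions of the transfers, and of a cycle on $Y_j\setminus Y_j^\circ$.

A transfer from $H\subset P_j$ is the image of a cycle on $Y_j^\circ\times_{\C_j}(\widetilde\C_j/H)$. If $H$ is intransitive, the components of this cycle have type $\leq j-1$, and they extend by normalization to varieties finite over $Y_j$. Together with (b), this shows that the last two terms push forward into $K_{j-1}$. By Lemma \ref{limit}, for any $t$ we can choose $Y_j$ so that the first term pushes forward to $\sum\beta_b\delta_p(b)$ modulo $p^t$. So $\zeta\in J^++K_{j-1}+p^tA^*(B)_{(p)}$ for all $t$, which proves the lemma.
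\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Let $Z\subset\Delta$ be a subvariety of codimension $c<d/2$ in $\W$. By Lemma \ref{jets}, its generic form has at most $c$ singular points. So $[Z]\in K_j$ for some $j$ with $p^j\leq c$. Apply Lemma \ref{step} to $j,j-1,\dots,0$.
\end{proof}

\subsection{Bounding the degrees of the generators}

\begin{proposition}\label{bounded}
There is an integer $C$, depending only on $n$, such that $I_{(p)}$ is generated in degrees less than $d/2$ whenever $p^{vC}\leq d$.
\end{proposition}

We first dispose of $h$. Let $T_0=T\cap GL_n$, let $S=\Z_{(p)}[l_1,\dots,l_n]$, and let $I_0\subset S$ be the ideal generated by the classes of the $T_0$-invariant subvarieties of $\Delta$. The tori $T$ and $T_0$ have the same image in $GL(W)$. The class of an invariant subvariety of codimension $c$ in a representation is a polynomial of degree $c$ in the weights. Since $p\nmid d$, it follows that $(I_T)_{(p)}$ is generated by the image of $I_0$ under $l_i\mapsto l_i+h/d$. So it suffices to bound the generators of $I_0$.

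For $h=0$, formula \eqref{alpha} gives $\alpha_i=\pm e^{n-i}(1-(-e)^i)c_i$. The ideal $\langle c_1,\dots,c_n\rangle$ of $S$ contains everything of degree greater than $\binom n2$. Therefore
\begin{equation}\label{exponent}
p^\nu S^{>\binom n2}\subset\langle\alpha_1,\dots,\alpha_n\rangle,\qquad\text{where }\nu=v(n-1).
\end{equation}

We need two geometric lemmas and an algebraic one.

\begin{lemma}\label{linear}
If $Z\subset\Delta$ is an invariant subvariety of type $\leq j$, then $[Z]$ lies in the ideal generated by the elements of $I_0$ of degree at most $np^j$.
\end{lemma}

\begin{proof}
Take a point as in Lemma \ref{sylow}. The forms singular at all its conjugates make up a linear subspace of some codimension $m\leq np^j$. It is contained in $\Delta$, it contains the generic form of $Z$, and it is defined over an extension of $k(Z)$ of degree prime to $p$.

Let $\mathcal F$ be the closed subset of the Grassmannian parametrizing the subspaces of codimension $m$ contained in $\Delta$. Let $\mathcal S\to\mathcal F$ be the tautological bundle; the map $\mathcal S\to\Delta$ is proper. The preimage of $Z$ contains a subvariety which is generically finite over $Z$ of degree prime to $p$. We may take it invariant, since Chow groups are generated by invariant cycles. So $[Z]$ is in the image of $A_*^{T_0}(\mathcal S)_{(p)}$. This module is generated by the restrictions of $\mathcal S$ to invariant subvarieties of $\mathcal F$. These have dimension at least $\dim W-m$, so they push forward to elements of $I_0$ of degree at most $m$.
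\end{proof}

\begin{lemma}\label{fixed}
Let $A\subset T_0$ be a subgroup killed by $p$, and let $Z\subset\Delta\cap W^A$ be a subvariety of codimension $c$ in $W^A$. If $d\geq2p^n(c+1)$, then $Z$ has type $\leq j$ for some $j$ with $p^j\leq p^{vn}(c+1)$.
\end{lemma}

\begin{proof}
Let $F$ be the generic form of $Z$ and let $y$ be a geometric singular point of $F$. Let $A'\subset A$ be the stabilizer of $y$, and let $V'\subset V$ be the eigenspace of $A'$ containing $y$. Put $m=\dim V'$ and $m_0=\dim V^{A'}$. Since $p\mid e$, the group $A'$ acts trivially on $\O(e)$ along $\P(V')$. So there the gradient of an $A$-invariant form takes values in $E^{A'}=(V^*)^{A'}\otimes\O(e)$, which has rank $m_0$.

Suppose that $m_0<m$. The singular locus of $F$ in $\P(V')$ is cut out by $m_0$ forms of degree $e$. By the refined B\'ezout theorem it carries a zero-cycle of degree $e^{m_0}$. So $Z$ has type $\leq vm_0$.

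Suppose that $m_0\geq m$. Let $P^\circ\subset\P(V')$ be the open set of points with stabilizer exactly $A'$, and let $y_0,\dots,y_c\in P^\circ$ lie in distinct $A$-orbits. Apply Lemma \ref{jets} to the union of these orbits and take $A$-invariants. We find that $W^A\to\bigoplus_iE_{y_i}^{A'}$ is surjective. Hence the invariant forms with $c+1$ singular orbits in $P^\circ$ have codimension at least $(c+1)(m_0-m+1)>c$. So $F$ has at most $cp^n$ singular points in $P^\circ$, and $y$ has degree at most $cp^n$.
\end{proof}

\begin{lemma}\label{artinrees}
There is a constant $C_1$, depending only on $n$, with the following property. Let $\fa\subset S$ be a homogeneous ideal which contains $p^\nu$ and is generated in degrees at most $D$, with $D\geq2$. Let $\chi_1,\dots,\chi_i$ be part of a basis of $S^1$, and put $\fp=\langle p,\chi_1,\dots,\chi_i\rangle$ and $m=(\nu D)^{C_1}$. Let $\fq$ be any prime of $S$. If an element of $\fp^mS_\fq$ is killed modulo $\fa S_\fq$ by a power of $\fp$, then it lies in $\fa S_\fq$.
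\end{lemma}

\begin{proof}
We use two degree bounds. By \cite[Thm. B]{Asc}, the syzygies of polynomials of degree at most $D$ in $\Z[l_1,\dots,l_n]$ are generated in degree at most $(2D)^{2^{O(n^2)}}$, independently of their coefficients. By \cite{Dub}, an ideal generated in degree at most $D$ in $n$ variables over a field has a Gr\"obner basis of degree at most $2(D^2/2+D)^{2^{n-1}}$, for any monomial order.

Let $\chi$ be a member of a basis of $S^1$. The filtration of $S/\fa$ by the powers of $p$ has $\nu$ steps, with quotients $S/((\fa:p^t)+pS)$. The first bound applies to $(\fa:p^t)$. Use the reverse lexicographic order with $\chi$ last. The saturation with respect to $\chi$ is then generated by the elements of a Gr\"obner basis divided by powers of $\chi$ \cite[Prop. 15.12]{Eis}. So the $\chi$-power torsion of each quotient is killed by $\chi^{D^{C_0}}$, where $C_0$ depends only on $n$. That of $S/\fa$ is killed by $\chi^{\nu D^{C_0}}$.

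Put $\fa_0=\fa$ and $\fa_t=\fa_{t-1}+\langle\chi_t^{m_t}\rangle$, where $\chi_t^{m_t}$ is the power just found for $S/\fa_{t-1}$. For a suitable $C_1$ we have $\nu+\sum m_t\leq m$, and so $\fp^m\subset\fa_i$.

Now localize at $\fq$, and let $z$ be an element as in the statement. Suppose that $z\in\fa_t$ with $t\geq1$, and write $z\equiv\chi_t^{m_t}z'$ modulo $\fa_{t-1}$. Then $z'$ is $\chi_t$-power torsion modulo $\fa_{t-1}$, because $z$ is. Hence $z\in\fa_{t-1}$. Descending from $t=i$ gives $z\in\fa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Put $\fb=I_0+\langle p^\nu\rangle$, and let $\fb_D$ be the ideal generated by its elements of degree at most $D$. Define
$$D_0=n^2,\qquad m_i=(\nu D_i)^{C_1},\qquad D_{i+1}=np^{vn}m_i\qquad(0\leq i\leq n).$$
Since $n$ and $\nu$ are at most $p^{vn}$, there is $C=C(n)$ such that $2D_{n+1}<p^{vC}$. We assume $p^{vC}\leq d$ and prove that $\fb=\fb_{D_{n+1}}$. By \eqref{exponent}, this implies that $I_0$ is generated in degrees at most $D_{n+1}<d/2$.

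Let $\Xi\subset S^1$ be the character group of $T_0$. For a prime $\fq$ of $S$ containing $p$, put $\Lambda(\fq)=\fq\cap\Xi$, and call $\dim_{\F_p}\Lambda(\fq)/p\Xi$ the rank of $\fq$. We show by induction on $i$ that $\fb$ and $\fb_{D_i}$ agree at all primes of rank less than $i$. This is empty for $i=0$. For $i=n+1$ it is the claim, since both ideals contain $p^\nu$.

Assume the statement for $i$, and let $\fq$ have rank $i$. Put $\Lambda=\Lambda(\fq)$ and $\fp=\langle p,\Lambda\rangle$. A prime $\fq'\subset\fq$ in the support of $\fb/\fb_{D_i}$ has rank at least $i$. So $\Lambda(\fq')=\Lambda$ and $\fq'\supset\fp$. Thus $(\fb/\fb_{D_i})_\fq$ is killed by a power of $\fp$, and Lemma \ref{artinrees} gives
\begin{equation}\label{meet}
\fb S_\fq\cap\fp^{m_i}S_\fq\subset\fb_{D_i}S_\fq.
\end{equation}

Let $A\subset T_0$ be the common kernel of the characters in $\Lambda$. It is killed by $p$, and the characters trivial on $A$ are exactly those in $\Lambda$. Suppose that an invariant subvariety $Z\subset\Delta$ is not contained in $W^A$. Then some coordinate function of weight $\chi\notin\Lambda$ is non-zero on $Z$. So $\chi[Z]$ is a sum of classes of smaller invariant subvarieties, and $\chi$ is a unit in $S_\fq$. By induction on the dimension, $I_0S_\fq$ is generated by the classes $[Z]$ of invariant subvarieties $Z\subset\Delta\cap W^A$.

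Let such a $Z$ have codimension $c$ in $W^A$. Its class in $W$ is a multiple of its class in $W^A$, which is a polynomial of degree $c$ in elements of $\Lambda$. If $c\geq m_i$, then $[Z]\in\fb_{D_i}S_\fq$ by \eqref{meet}. If $c<m_i$, then $d\geq2p^n(c+1)$, and Lemmas \ref{fixed} and \ref{linear} give $[Z]\in\fb_{D_{i+1}}$. This completes the induction.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{main}
For every $n\geq2$ there is an integer $C$ such that the following holds for all $d\geq3$. The natural map
$$
\frac{\Z[c_1,\dots,c_n,h]}{\left\langle \alpha_1,\dots,\alpha_n,\ \delta^*_p(b)\ :\ p\mid d-1,\ |b|<d/2\right\rangle}\longrightarrow A^*(\X)
$$
is surjective, and it is bijective in degrees less than $d/2$. It is an isomorphism locally at every prime $p$ with $p^{C\,v_p(d-1)}\leq d$. In particular:
\begin{itemize}
\item[(i)] for every $d$, it becomes an isomorphism after inverting fewer than $C$ primes;
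\item[(ii)] it is an isomorphism if every prime power dividing $d-1$ is at most $d^{1/C}$, and these $d$ have positive natural density.
\end{itemize}
\end{theorem}

\begin{proof}
The class $\delta_p^*(b)$ lies in $J[1/p]$ by definition, and in $I_{(p)}$ by Proposition \ref{relations}. So it has integer coefficients and lies in $I$. Locally at $p$ it is a unit multiple of $\delta_p(b)$. The main assertions now follow, one prime at a time, from Propositions \ref{coprime}, \ref{low} and \ref{bounded}.

For each excluded prime, $p^{v_p(d-1)}>d^{1/C}$. The product of these powers divides $d-1$, which gives (i). By Dickman's theorem \cite{Dic}, the integers $m$ with no prime factor above $m^{1/C}$ have positive density. The integers $m$ divisible by a proper prime power above $m^{1/C}$ have density zero. This gives (ii).
\end{proof}

\section{Some explicit computations}\label{explicit}

\subsection{The first new relation}
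For $p=2$ and $b=(0,0)$, the recursion is the double point formula $\frac12\big(\alpha_1^2-\int_{\widetilde\Delta}c_1(-\tau)\big)$. We have $c_1(-\tau)=nh+n(d-2)x-2c_1$ and $\int_{\widetilde\Delta}x=\alpha_2-c_1\alpha_1$. Hence
$$\delta_2(0,0)=\tfrac12\Big(\alpha_1^2-\big(nh-(n(d-2)+2)c_1\big)\alpha_1-n(d-2)\alpha_2\Big).$$
For plane cubics $\alpha_1=12(h-c_1)$ and $\alpha_2=6h^2-4hc_1-6c_2$, so
$$\delta_2(0,0)=(21h^2-42hc_1+18c_1^2+9c_2)+2(h-c_1)\alpha_1.$$
The first summand is the additional relation found in \cite{FVis}.

\subsection{The limits of the presentation}

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] If $n\geq3$ and $p\mid d-1$, then $I_{(p)}\neq J_{(p)}$.
\item[(ii)] If $n=5$ and $d=p+1$ with $p\geq5$ prime, then $I_{(p)}\neq J^+$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases we restrict to the polynomial ring $A_A^*\otimes\F_p$, for a subgroup $A\subset T_0$ killed by $p$. Note that $h$ restricts to zero.

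(i) Let $A=\{(t,\dots,t,1):t\in\mu_p\}$. Then $J$ restricts to zero, since $c_n$ does and $p$ divides $\alpha_i|_{h=0}$ for $i<n$. The forms divisible by $X_n$ are singular. The class of this subspace is the product of the weights of the monomials of degree $d$ in $X_1,\dots,X_{n-1}$. Its restriction is non-zero because $p\nmid d$.

(ii) Let $A=\{(t_1,t_2,t_3,1,1):t_i\in\mu_p,\ t_1^{p-1}t_2^{p-1}t_3^3=1\}$. An invariant monomial in $X_1,X_2,X_3$ of degree $\equiv1\pmod p$ has exponents congruent to $(p-1,p-1,3)$. So its degree is at least $2p+1>d$. The forms vanishing on the plane $X_4=X_5=0$ are singular. By the previous observation, the class of this subspace has non-zero restriction.

On the other hand, let $d'=d+p^t$ with $t$ large. No non-trivial element of $A$ has $t_1=t_2=t_3$. So, in the notation of the proof of Lemma \ref{fixed}, we always have $m\leq m_0$. The dimension count made there, with $c=0$, shows that the general $A$-invariant form of degree $d'$ is smooth. By Proposition \ref{relations}, the classes $\delta_p(b)$ for the degree $d'$ restrict to zero. The coefficients of $\delta_p(b)$ are polynomials in the degree, with rational coefficients. Letting $t\to\infty$, we find that $J^+$ restricts to zero for the degree $d$ as well.
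\end{proof}

\subsection{The quotient by $PGL_n$}

\begin{corollary}
Suppose that $an+a'd=1$ for some integers $a,a'$. Then
$$A^*\big([\P(W\setminus\Delta)/PGL_n]\big)=A^*(\X)/\langle ac_1+a'h\rangle.$$
In particular, Theorem \ref{main} gives a presentation of this ring for a set of degrees of positive density.
\end{corollary}

\begin{proof}
The stack $\X$ is a $\G$-gerbe over the quotient by $PGL_n$. The line bundles $\det V$ and $L$ have weights $n$ and $d$ on it, so $(\det V)^a\otimes L^{a'}$ has weight one. The complement of the zero section of this bundle is therefore isomorphic to the base of the gerbe, which gives the formula. The degrees in Theorem \ref{main}(ii) with $n\mid d-1$ are prime to $n$ and still have positive density.
\end{proof}

\begin{thebibliography}{FViv}

\bibitem[Asc]{Asc} M. Aschenbrenner, \emph{Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. 17 (2004), 407--441.

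\bibitem[Aum]{Aum} A. Aumonier, \emph{An h-principle for complements of discriminants}, arXiv:2112.00326.

\bibitem[BG]{BG} S. Bloch, D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971), 112--117.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bri]{Bri} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997), 225--267.

\bibitem[Bro]{Bro} D. Brokemper, \emph{On the Chow ring of the classifying space of some Chevalley groups}, arXiv:1611.07735.

\bibitem[Dic]{Dic} K. Dickman, \emph{On the frequency of numbers containing prime factors of a certain relative magnitude}, Ark. Mat. Astr. Fys. 22A (1930), no. 10.

\bibitem[DL]{DL} A. Di Lorenzo, \emph{The Chow ring of the stack of hyperelliptic curves of odd genus}, Int. Math. Res. Not. (2021).

\bibitem[DFV]{DFV} A. Di Lorenzo, D. Fulghesu, A. Vistoli, \emph{The integral Chow ring of the stack of smooth non-hyperelliptic curves of genus three}, arXiv:2004.00052.

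\bibitem[Dub]{Dub} T. Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. 19 (1990), 750--773.

\bibitem[EF1]{EF1} D. Edidin, D. Fulghesu, \emph{The integral Chow ring of the stack of at most 1-nodal rational curves}, Comm. Algebra 36 (2008), 581--594.

\bibitem[EF2]{EF2} D. Edidin, D. Fulghesu, \emph{The integral Chow ring of the stack of hyperelliptic curves of even genus}, Math. Res. Lett. 16 (2009), 27--40.

\bibitem[EG]{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[FVis]{FVis} D. Fulghesu, A. Vistoli, \emph{The Chow ring of the stack of smooth plane cubics}, Michigan Math. J. 67 (2018), 3--29.

\bibitem[FViv]{FViv} D. Fulghesu, F. Viviani, \emph{The Chow ring of the stack of cyclic covers of the projective line}, Ann. Inst. Fourier 61 (2011), 2249--2275.

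\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[HLS]{HLS} H.-W. Henn, J. Lannes, L. Schwartz, \emph{Localizations of unstable $A$-modules and equivariant mod $p$ cohomology}, Math. Ann. 301 (1995), 23--68.

\bibitem[Pan]{Pan} R. Pandharipande, \emph{Equivariant Chow rings of $O(k)$, $SO(2k+1)$, and $SO(4)$}, J. Reine Angew. Math. 496 (1998), 131--148.

\bibitem[Tha]{Tha} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996), 691--723.

\bibitem[Tot]{Tot} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999), 249--281.

\bibitem[Tot2]{Tot2} B. Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge University Press, 2014.

\bibitem[Vish]{Vish} A. Vishik, \emph{Symmetric operations for all primes and Steenrod operations in algebraic cobordism}, Compos. Math. 152 (2016), 1052--1070.

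\bibitem[Vis]{Vis} A. Vistoli, \emph{The Chow ring of $\mathcal M_2$}, Invent. Math. 131 (1998), 635--644.

\end{thebibliography}

\end{document}
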